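# Hermitian Young operators from linearly many symmetrizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keppeler and Sjödahl write each Hermitian Young operator on $n$ indices as a product of exponentially many symmetrizers and antisymmetrizers. The MOLD formula of Alcock-Zeilinger and Weigert reduces this to $\Theta(n^2)$ factors in the worst case, which occurs already for $SU(3)$. We show that $O(n)$ factors suffice for every $SU(N)$ with $N$ fixed, and that this order is optimal. For arbitrary tableaux we obtain $O(n^{3/2})$ factors, and for typical ones $O(n^{5/4})$. We also find the exact shortest length of a formula of MOLD type, with its normalization in closed form.

## 1. Introduction

For $F\subseteq\{1,\dots,n\}$ let $S_F,A_F\in\mathbb C\mathfrak S_n$ be the idempotent symmetrizer and antisymmetrizer on $F$. For $|F|\ge2$ we call them *bars*, as in birdtrack notation. A *diagram* is a product of bars and permutations. Its *size* is its number of bars.

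Fix a standard tableau $T$ of shape $\lambda\vdash n$, with $n\ge2$. Let $T_k$ be its subtableau with entries $1,\dots,k$, and let $\lambda^k$ be the shape of $T_k$. Let $R_k$ be the product of the row symmetrizers of $T_k$, and $C_k$ the product of its column antisymmetrizers. These are the two *layers of level $k$*. A product of layers is an *ancestral word*.

### Previous results

The main theorem of Keppeler and Sjödahl [1] constructs a complete family of mutually orthogonal Hermitian projectors $P_T$ onto irreducible subspaces of $(\mathbb C^N)^{\otimes n}$. It uses the recursion $P_T=P_{T_{n-1}}Y_TP_{T_{n-1}}$, where $Y_T\propto R_nC_n$. The $P_T$ are Young's seminormal idempotents, and the recursion goes back to Thrall [2]; see also [3]. It produces an ancestral word of exponential length.

The shortest general diagram that I know of in the literature is the MOLD formula [4], extended to transition operators in [5]. Let $\ell$ be maximal such that $T_\ell$ is filled in row order or in column order. MOLD expresses $P_T$ as a multiple of a word of alternating row and column layers, with levels
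$$\ell,\ \ell+1,\ \dots,\ n-1,\ n,\ n,\ n,\ n-1,\ \dots,\ \ell .$$
The scalar is then fixed by imposing idempotency.

For two rows or two columns, Jones–Wenzl projectors give short formulas in the Temperley–Lieb quotient [6]. There are also Jucys–Murphy and Casimir formulas [7, 8] and fusion formulas [9]. Their factors are linear combinations with tableau-dependent coefficients, so they are not single diagrams.

### New results

Let $d$ be the side of the Durfee square of $\lambda$, and let $h=\lambda_1+\lambda_1'-1$ be the largest hook length. Note that $d\le\sqrt n$, and that $d\le N$ whenever $P_T$ is nonzero on $(\mathbb C^N)^{\otimes n}$.

**Theorem 1.** There is an explicitly constructed diagram $W_T$ such that $W_TW_T^\dagger$ is a positive multiple of $P_T$ in $\mathbb C\mathfrak S_n$. It can be chosen to satisfy either size bound:

- (a) at most $(41d+500)\,n$;
- (b) $O(n\sqrt h+h^2)$, with an absolute implied constant.

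If $U$ is standard of the same shape and $\pi U=T$, then $W_T\pi W_U^\dagger$ is a nonzero multiple of the transition operator from $P_U$ to $P_T$.

Call $k<n$ an *up step* if $k+1$ lies in a higher row of $T$ than $k$. Call it a *left step* if $k+1$ lies in a column further left. Let $J(T)$ be the total number of such steps. Equivalently, $J(T)$ counts the $k$ for which $k$ and $k+1$ share neither a row nor a column.

**Theorem 2.** Every diagram equal to a nonzero multiple of $P_T$ has size at least $J(T)$.

The resulting sizes compare as follows.

| Tableaux | MOLD | This paper |
|---|---|---|
| at most $N$ rows, $N\ge2$ fixed, worst case | $\Theta(n^2)$ | $\Theta(n)$, optimal |
| all shapes, worst case | $\Theta(n^2)$ | $O(n^{3/2})$ |
| Plancherel-random, with probability tending to 1 | $\Theta(n^{3/2})$ | $O(n^{5/4})$ |

For the first two lines, consider the tableau with rows $(1,2,4,6,\dots)$ and $(3,5,7,\dots)$. It has $\ell=3$ and $J(T)=n-2$, and $C_k$ has $\lfloor (k-1)/2\rfloor$ bars. For the third line, typically $h=O(\sqrt n)$ [10] and $\ell<n/2$, and a layer of level $k$ has between $(k-h)/h$ and $h$ bars.

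The constants in Theorem 1 are large. For small $n$ the more useful improvement is the next theorem, which is exact.

A *chain* is a word $Z=Z_1\cdots Z_m$ of alternating row and column layers, with levels $k_1\le\dots\le k_m=n$, satisfying the following conditions, where $k_0=0$:

- if $Z_i$ is a row layer, there is no up step $k$ with $k_{i-1}<k<k_i$;
- if $Z_i$ is a column layer, there is no left step $k$ with $k_{i-1}<k<k_i$.

Let $m_R$ and $m_C$ be the least lengths of chains ending in $R_n$ and in $C_n$. They can be found greedily. Appending a layer of level $n$ shows that $|m_R-m_C|\le1$.

Write $\operatorname{ct}(k)=\operatorname{col}(k)-\operatorname{row}(k)$ for the content of the box containing $k$, and put
$$
\omega(R_k)=\!\!\prod_{\substack{i<j\le k\\ \operatorname{row}(j)<\operatorname{row}(i)}}\!\!\Big(1-\frac1{(\operatorname{ct}(j)-\operatorname{ct}(i))^2}\Big).
$$
Define $\omega(C_k)$ in the same way, using the condition $\operatorname{col}(j)<\operatorname{col}(i)$. For a word, let $\omega$ be the product over its layers. All these numbers are positive.

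**Theorem 3.**

(a) If $Z$ and $Z'$ are chains ending in $R_n$ and $C_n$, then
$$P_T=\frac{Z\,Z'^\dagger}{\omega(Z)\,\omega(Z')}.$$
If $n$ lies in the first row, then also $P_T=\omega(R_n)\,ZZ^\dagger/\omega(Z)^2$. The transposed statement holds for the first column.

(b) The least number of layers in an ancestral word equal to a nonzero multiple of $P_T$ in $\mathbb C\mathfrak S_n$ is $2m_R-1$ if $n$ lies in the first row, $2m_C-1$ if $n$ lies in the first column, and $m_R+m_C$ otherwise.

(c) There are tableaux with $d=2$ for which every such word has $\Omega(n^2)$ bars.

The MOLD word is a special case of (a), which therefore gives its scalar. For the tableau with rows $(1,3,5)$ and $(2,4)$ we get $\omega(C_5)=1$ and $\omega(R_5)=\frac34\cdot\frac89\cdot\frac34=\frac12$. Thus $P_T=2C_5R_5C_5$, in agreement with [1]. Part (c) shows that Theorem 1(a) cannot be reached with ancestral words.

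The main new idea is in Section 3. A bounded number of overlapping symmetrizers can perform integer arithmetic. This turns certain linear combinations with prescribed rational coefficients into single diagrams of bounded size.

## 2. Standard facts

Let $V_\kappa$ be the irreducible module of shape $\kappa$, with Young's orthonormal basis $(v_U)$. The element $P_T$ acts on $V_\lambda$ as the orthogonal projection onto $\mathbb Cv_T$, and as zero on every other $V_\kappa$. We use the following facts [7, 11].

**(F1) Orthogonal form.** Put $s_k=(k\ \,k{+}1)$ and $\rho=1/(\operatorname{ct}_U(k+1)-\operatorname{ct}_U(k))$. Then
$$s_kv_U=\rho\, v_U+\sqrt{1-\rho^2}\,v_{s_kU}.$$
The second term is absent exactly when $k$ and $k+1$ share a row or a column. The element $L_k=\sum_{i<k}(i\,k)$ acts on $v_U$ by $\operatorname{ct}_U(k)$.

**(F2) Young's rule.** The row symmetrizer of a filling of shape $\mu$ kills $V_\kappa$ unless $\kappa\trianglerighteq\mu$. The column antisymmetrizer kills $V_\kappa$ unless $\kappa\trianglelefteq\mu$. On $V_\mu$ both have rank one, and their product is nonzero. Since $R_q=R_qR_j$ and $C_q=C_qC_j$ for $j\le q$, it follows that
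$$
R_qv_U\ne0\Rightarrow \operatorname{sh}U_j\trianglerighteq\lambda^j,\qquad
C_qv_U\ne0\Rightarrow \operatorname{sh}U_j\trianglelefteq\lambda^j\qquad(j\le q).\tag{1}
$$

**(F3) Pieri's rule.** As a module for the permutations of the indices outside $F$, the space $S_FV_\kappa$ is the multiplicity-free sum of the $V_\mu$ such that $\kappa/\mu$ is a horizontal strip of $|F|$ boxes. For $A_F$, use vertical strips. In particular, $S_FV_\kappa=0$ if $|F|>\kappa_1$, and $S_FV_\kappa\cong V_{(\kappa_2,\kappa_3,\dots)}$ if $|F|=\kappa_1$.

The automorphism $\pi\mapsto\operatorname{sgn}(\pi)\pi$ exchanges $S_F$ with $A_F$, and rows with columns. Every statement below therefore has a transposed version.

Let $H_k\subseteq V_\lambda$ be spanned by the $v_U$ such that $U$ has $k+1,\dots,n$ in the same boxes as $T$. Then $H_k\cong V_{\lambda^k}$ as an $\mathfrak S_k$-module, and $H_0=H_1=\mathbb Cv_T$. Let $u_k$ span the line $R_kH_k$.

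**Reduction of Theorem 1.** It suffices to find a small diagram $G$ that maps $u_n$ to a nonzero multiple of $v_T$. Indeed, put $W_T=GR_nC_n$, which adds at most $n$ bars. By (F2), $W_T$ vanishes on $V_\kappa$ for $\kappa\ne\lambda$. On $V_\lambda$ it is a nonzero multiple of $|v_T\rangle\langle a_T|$, where $a_T$ spans $C_nV_\lambda$. So $W_TW_T^\dagger$ is a positive multiple of $P_T$. If $\pi U=T$, then $\pi a_U\propto a_T$, so $W_T\pi W_U^\dagger$ is a nonzero multiple of the transition operator $|v_T\rangle\langle v_U|$.

## 3. Arithmetic with symmetrizers

**Lemma 4.** Let $|X|=a\ge512$. Let $x\ne x'$ lie in $X$, and let $y\ne y'$ lie outside $X$. Let $\alpha,\beta$ be integers of absolute value at most $3a^4$. There are $c>0$ and a diagram $\Gamma$ of size 37 on $X\cup\{y,y'\}$ such that
$$
\Gamma S_X=c\,S_XA_{\{x,y\}}\big[\alpha+\beta\,(x\,y')-(\alpha+\beta)(x'\,y')\big]S_X.\tag{2}
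$$

*Proof.* Put $X^+=X\cup\{y'\}$. Identify a function $f$ on $X^+$ with $\sum_z f(z)\,(z\,y')S_X$, where $(y'\,y')=1$. Left multiplication by a permutation of $X^+$ permutes the values of $f$. Left multiplication by $S_F$, for $F\subseteq X^+$, averages them over $F$.

Start from $A_{\{x,y'\}}S_X$. This is the function with value $\frac12$ at $y'$, value $-\frac12$ at $x$, and zero elsewhere. Put $Q=\lceil a/100\rceil$ and $M=32(Q-1)$. Since $a^{12}\ge2^{108}>3\cdot10^{32}$, we have $Q^{16}>3a^4$. Also $3M+2\le0.96a+2\le a+1$.

Two averagings produce $M$ points of value $\varepsilon=1/(2M)$ and $M$ points of value $-\varepsilon$. At least $M+2$ points of value zero remain.

Write $|\alpha|=\sum_{i=0}^{15}\alpha_iQ^i$ in base $Q$, and choose a zero point as an accumulator. For $i=0,\dots,15$ in turn, average over the following $Q$ points:

- the accumulator;
- $\alpha_i$ fresh points of value $\operatorname{sgn}(\alpha)\varepsilon$;
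- $Q-1-\alpha_i$ fresh points of value zero.

The accumulator ends with value $c\alpha$, where $c=\varepsilon/Q^{16}$. Produce $c\beta$ at a second accumulator in the same way. The two runs together use at most $M$ fresh points of each kind. Finally, permute the two accumulators to the positions $y'$ and $x$.

We have applied a diagram $D$ of size 34. The resulting function satisfies $f(y')=c\alpha$ and $f(x)=c\beta$, and its values still sum to zero. The element $S_XA_{\{x,y\}}(z\,y')S_X$ is the same for all $z\in X\setminus\{x\}$. Hence $\Gamma=S_XA_{\{x,y\}}DA_{\{x,y'\}}$ satisfies (2). ∎

**Lemma 5.** Let $X,Y$ be disjoint sets of sizes $a\ge512$ and $b$, with $2\le b\le a$. Let $t$ be an integer with $0\le t\le a$, and put
$$g=a-b+2,\qquad K=b+\sum_{x\in X,\,y\in Y}(x\,y).$$
Consider vectors that are fixed by $S_XS_Y$ and whose $\mathfrak S_{X\cup Y}$-components have first row of length at most $a+1$. Some diagram of size 38 on $X\cup Y$ acts on all these vectors as one fixed nonzero multiple of $1-K/(g+t)$.

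*Proof.* By (F3), the only relevant components are $V_{(a+b-l,\,l)}$ with $l\in\{b-1,b\}$. In each, the fixed space of $S_XS_Y$ is spanned by one unit vector $w_l$.

The sum of all transpositions acts by the sum of the contents. Subtracting the transpositions inside $X$ and inside $Y$, we find that $\sum_{x,y}(x\,y)$ acts on $w_l$ by $ab-l(a+b+1-l)$. Thus $Kw_b=0$ and $Kw_{b-1}=gw_{b-1}$, and for $x\in X$, $y\in Y$,
$$
\langle w_l,(x\,y)w_l\rangle=1-\frac{l(a+b+1-l)}{ab}.\tag{3}
$$

Take the diagram $S_Y\Gamma$, with $\Gamma$ from Lemma 4 and $y,y'\in Y$. It acts on $w_l$ by a scalar $c\gamma_l$, which we compute as a diagonal matrix element of (2). The middle term contributes nothing, because
$$A_{\{x,y\}}(x\,y')w_l=(x\,y')A_{\{y,y'\}}w_l=0.$$
By (3), the vector $A_{\{x,y\}}w_l$ has squared norm $l(a+b+1-l)/(2ab)$. It is fixed by $S_{X\setminus x}S_{Y\setminus y}$. By (F3) it has type $(a+b-l-1,\,l-1)$ on the remaining indices. Applying (3) to it, with parameters $a-1,b-1,l-1$, gives
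$$
\gamma_l=\frac{l(a+b+1-l)}{2ab}\left[-\beta+(\alpha+\beta)\frac{(l-1)(a+b-l)}{(a-1)(b-1)}\right].
$$
That is,
$$
\gamma_b=\frac{(a+1)(a\alpha+\beta)}{2a(a-1)},\qquad
\gamma_{b-1}=\frac{(a+2)\big[(a+1)(b-2)\alpha-(a-2b+3)\beta\big]}{2ab(a-1)}.
$$
Now choose
$$
\begin{aligned}
\alpha&=(a+2)(g+t)(a-2b+3)+(a+1)bt,\\
\beta&=(a+1)\big[(a+2)(g+t)(b-2)-abt\big].
\end{aligned}
$$
Since $g+t\le2a$ and $|a-2b+3|<a$, both have absolute value at most $3a^4$. The identity $a(a-2b+3)+(a+1)(b-2)=(a-1)g$ yields
$$
(\gamma_b,\gamma_{b-1})=\frac{(a+1)(a+2)g}{2a}\,(g+t,\ t).
$$
This is a nonzero multiple of the pair of eigenvalues of $1-K/(g+t)$. ∎

**Lemma 6.** Let $|X|=a\ge512$, let $y\ne y'$ lie outside $X$, and let $\delta$ be an integer with $|\delta|\le2a$. Consider vectors that are fixed by $S_X$ and whose $\mathfrak S_{X\cup\{y,y'\}}$-components have first row of length at most $a$. Some diagram of size 37 on $X\cup\{y,y'\}$ acts on all these vectors as one fixed nonzero multiple of $\delta\,(y\,y')-1$.

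*Proof.* The relevant components are $V_{(a,2)}$ and $V_{(a,1,1)}$. Their $S_X$-fixed spaces are spanned by unit vectors $w_+$ and $w_-$, with $(y\,y')w_\pm=\pm w_\pm$. Write $\langle\cdot\rangle$ for a diagonal matrix element at $w_\pm$.

Since $S_{X\cup\{y'\}}w_\pm=0$, we have
$$\Big(1+\sum_{z\in X}(z\,y')\Big)w_\pm=0,\tag{4}$$
and likewise for $y$. Hence $\langle(x\,y)\rangle=\langle(x\,y')\rangle=-1/a$. Put
$$\mu_0=\langle A_{\{x,y\}}\rangle,\qquad \mu_\pm=\langle A_{\{x,y\}}(x\,y')\rangle=\langle(x\,y')A_{\{y,y'\}}\rangle.$$
Then $\mu_0=(a+1)/(2a)$, $\mu_+=0$ and $\mu_-=-1/a$. By (4), $\langle A_{\{x,y\}}(x'\,y')\rangle=-(\mu_0+\mu_\pm)/(a-1)$. So $\Gamma$ acts on $w_\pm$ by
$$c\,\frac{(a\alpha+\beta)\mu_0+(\alpha+a\beta)\mu_\pm}{a-1}.$$
Choose $\alpha=-a-\delta$ and $\beta=(a^2+a-1)\delta+1$, which are within the allowed range. Then $a\alpha+\beta=(a^2-1)(\delta-1)$ and $\alpha+a\beta=(a^2-1)(a+1)\delta$. The two eigenvalues become $c(a+1)^2(\pm\delta-1)/(2a)$, as required. ∎

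## 4. Proof of Theorem 1(a)

### Removing a box from the top row

We use the extremal projector of Asherova, Smirnov and Tolstoy [12]; see also [13, §§2.2–2.3]. Consider the vectors of a dominant weight $\eta$ in a polynomial $\mathfrak{gl}_r$-module. On them, the projection onto the isotypic component of highest weight $\eta$ equals
$$
\prod_{i<j}p_{ij},\qquad p_{ij}=\sum_{m\ge0}\frac{(-1)^m\,E_{ji}^mE_{ij}^m}{m!\,\prod_{s=1}^m(\eta_i-\eta_j+j-i+s)}.\tag{5}
$$
The factors are in lexicographic order, $p_{12}p_{13}\cdots p_{1r}p_{23}\cdots$.

**Lemma 7.** Let $\Theta$ be a filling of shape $\nu=(a+1,b_2,\dots,b_r)$ with rows $X\cup\{k\},Y_2,\dots,Y_r$, where $k$ ends the first row. Assume $a\ge\max(512,r)$ and $2\le b_j\le a$ for all $j$. Put $\nu^-=(a,b_2,\dots,b_r)$, and let $\Omega$ be the set of entries other than $k$.

Let $w\in V_\nu$ be a nonzero vector fixed by the row symmetrizers of $\Theta$. Let $w^-$ be its projection onto the $\mathfrak S_\Omega$-component $V_{\nu^-}$. Then $w^-\neq0$, and a diagram of size $38(r-1)$ on $\Omega$ maps $w$ to a nonzero multiple of $w^-$.

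*Proof.* Let $R^-$ and $C^-$ be the row symmetrizer and column antisymmetrizer of $\Theta$ with $k$ removed. The entry $k$ is alone in its column, so $C^-$ is also the column antisymmetrizer of $\Theta$. By (F2), $C^-R^-w=C^-w\ne0$, whereas $C^-R^-$ kills every $\mathfrak S_\Omega$-component other than $V_{\nu^-}$. Hence $w^-\ne0$.

Consider the $\mathfrak{gl}_r$-module $\big(V_\nu\otimes(\mathbb C^r)^{\otimes\Omega}\big)^{\mathfrak S_\Omega}$. Let $e$ be the basis tensor with label $1$ on $X$ and label $j$ on $Y_j$. The map
$$\iota(v)=\sum_{\pi\in\mathfrak S_\Omega}\pi v\otimes\pi e$$
identifies $R^-V_\nu$ with the weight space of weight $\nu^-$. By Schur–Weyl duality, each $\mathfrak S_\Omega$-component $V_\kappa$ of $V_\nu$ contributes the irreducible module of highest weight $\kappa$. So (5), with $\eta=\nu^-$, maps $\iota(w)$ to $\iota(w^-)$.

Let $2\le i<j$ and $y\in Y_j$. Then $E_{ij}\iota(w)$ is a multiple of $\sum_\pi\pi S_{Y_i\cup\{y\}}w\otimes\pi e'$, where $e'$ is $e$ with the label at $y$ changed to $i$. The vector $S_{Y_i\cup\{y\}}w$ is invariant under a Young subgroup whose type strictly dominates $\nu$, so it vanishes by (F2). Thus the factors $p_{ij}$ with $i\ge2$ fix $\iota(w)$.

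No weight has first coordinate $a+2$, so $E_{1j}^2$ kills the weight space. Moreover $E_{j1}E_{1j}e=K_je$, where $K_j=b_j+\sum_{x\in X,\,y\in Y_j}(x\,y)$. This gives $E_{j1}E_{1j}\iota(v)=\iota(K_jv)$. Therefore
$$
w^-=\Big(1-\frac{K_2}{a-b_2+2}\Big)\Big(1-\frac{K_3}{a-b_3+3}\Big)\cdots\Big(1-\frac{K_r}{a-b_r+r}\Big)w.
$$
Each factor acts on a vector of $R^-V_\nu$, and $\nu_1=a+1$. So Lemma 5, with $Y=Y_j$ and $t=j-2$, replaces each factor by a diagram of size 38. ∎

### Peelings

A *peeling* $\mathcal F$ of $T_k$ is obtained by repeatedly deleting the whole first row or the whole first column of what remains, until nothing is left. We call the deleted sets *strips*. To a row strip $F$ attach $S_F$, and to a column strip attach $A_F$. Let $B_{\mathcal F}$ be the product of these commuting projections.

**Lemma 8.**

(i) Suppose a filling $\Theta$ of shape $\nu$ remains after some initial strips of a peeling. The subspace of $H_k$ fixed by their projections is isomorphic to $V_\nu$, as a module for the permutations of the entries of $\Theta$. In particular, $B_{\mathcal F}H_k$ is a line.

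(ii) For any two peelings $\mathcal F,\mathcal G$ of $T_k$, the operator $B_{\mathcal G}$ maps $B_{\mathcal F}H_k$ onto $B_{\mathcal G}H_k$.

*Proof.* Part (i) follows by iterating (F3).

For (ii), let $A_{\mathcal F}$ be the product of the antisymmetrizers in $B_{\mathcal F}$, so that $B_{\mathcal F}u_k=A_{\mathcal F}u_k$. Column strips are bottom segments of columns of $T_k$, so any two are nested or disjoint. Hence $A_{\mathcal F}A_{\mathcal G}$ is an orthogonal projection, and $C_kA_{\mathcal F}A_{\mathcal G}=C_k$. By (F2),
$$\langle B_{\mathcal F}u_k,B_{\mathcal G}u_k\rangle=\|A_{\mathcal F}A_{\mathcal G}u_k\|^2\ge\|C_ku_k\|^2>0 .$$
So the two lines are not orthogonal. ∎

### The construction

Call a vector *$k$-peeled* if it spans $B_{\mathcal F}H_k$ for some peeling $\mathcal F$ of $T_k$. The vector $u_n$ is $n$-peeled, and every $1$-peeled vector is a nonzero multiple of $v_T$. We show how to turn a $k$-peeled vector into a $(k-1)$-peeled one. By Lemma 8(ii), we may first switch to any peeling $\mathcal G$ by applying $B_{\mathcal G}$.

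If some initial strips of $\mathcal G$ avoid $k$, they also begin a peeling of $T_{k-1}$. By Lemma 8(i), their fixed spaces $E\subseteq H_k$ and $E^-\subseteq H_{k-1}$ satisfy
$$E^-\subseteq E,\qquad E\cong V_\nu,\qquad E^-\cong V_{\nu^-}.\tag{6}$$
Here $\nu$ is the remaining shape, and $\nu^-$ is $\nu$ without the box of $k$.

Let $k$ lie in row $i$ and column $j$. By transposition we may assume $i\le j$, and then $i\le d$.

*Case 1: $j\le3d+512$.* Let $\mathcal G$ delete $j-1$ columns and then $i-1$ rows. Since $k$ occupies a corner of $T_k$, only its box remains. In (6) both spaces are lines, so $E=E^-$. Thus $B_{\mathcal G}$ already produces a $(k-1)$-peeled vector. It has at most $4d+510$ bars.

*Case 2: $j>3d+512$.* At most $d$ rows of $T_k$ are longer than $d$. So there is an $m\in\{d,\dots,2d\}$ such that no row of $T_k$ has length $m+1$. After deleting $m$ columns, at most $d$ rows remain, each of length at least 2. Let $\mathcal G$ delete these $m$ columns and then these rows. Applying $B_{\mathcal G}$ costs at most $3d$ bars and gives a nonzero vector $w$.

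Let $\Theta$ be what remains after the $m$ columns and the first $i-1$ rows. Its first row ends in $k$, and
$$a=j-m-1\ge d+512.$$
So Lemma 7 applies to $w\in E$. With at most $38(d-1)$ further bars we obtain a nonzero multiple of $w^-$. By (6) and the multiplicity-free branching rule, $w^-\in E^-$. It is fixed by the row symmetrizers of $\Theta$ with $k$ removed, so it is $(k-1)$-peeled.

In both cases the step uses at most $41d+473$ bars. Composing the steps for $k=n,\dots,2$ gives the diagram $G$ required in Section 2. Then $W_T=GR_nC_n$ has size at most $(41d+500)n$. ∎

## 5. Proof of Theorem 2

Move all permutations to the right, so that the diagram reads $B_1\cdots B_m\pi$ with bars $B_t$. Then $B_1\cdots B_mV_\lambda=\mathbb Cv_T$. Sort the indices $1,\dots,n$ into at most $m+1$ classes, according to the leftmost bar containing them. One class is reserved for the indices lying in no bar.

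Let $i<j$ be in the same class. If it is the class of $B_t$, then $(i\,j)$ commutes with $B_1,\dots,B_{t-1}$ and is absorbed by $B_t$ up to sign. Otherwise $(i\,j)$ commutes with all the bars and preserves the image of their product. In both cases $(i\,j)v_T=\pm v_T$.

Let $i<l<j$. Since $v_T$ is an eigenvector of both $L_l$ and $(i\,j)$, it is killed by
$$(i\,j)L_l(i\,j)-L_l=(j\,l)-(i\,l).$$
So the 3-cycle $(i\,l)(j\,l)$ fixes $v_T$, and the line $\mathbb Cv_T$ is stable under $\mathfrak S_{\{i,l,j\}}$. As $l$ was arbitrary, the line is stable under $\mathfrak S_{\{i,\dots,j\}}$. By (F1), none of $i,\dots,j-1$ is an up step or a left step.

The up and left steps cut $\{1,\dots,n\}$ into $J(T)+1$ intervals, and we have shown that each class lies within one of them. Hence $m\ge J(T)$. ∎

This proof uses only $V_\lambda$. The bound therefore also holds for identities valid merely on $(\mathbb C^N)^{\otimes n}$, provided $\lambda$ has at most $N$ rows.

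## 6. Proof of Theorem 3

The second assertion of the next lemma is a form of the classical norm formula for the seminormal basis; compare [14, §2].

**Lemma 9.** Let $k<q$ be an up step, let $T'=s_kT$, and let $\rho=1/(\operatorname{ct}(k+1)-\operatorname{ct}(k))$. For every $D\in\mathbb C\mathfrak S_{k-1}$,
$$R_qDv_{T'}=-\frac{\rho}{\sqrt{1-\rho^2}}\,R_qDv_T.\tag{7}$$
Moreover, $\langle v_T,Zv_T\rangle=\omega(Z)$ for every layer $Z$.

*Proof.* The row layer of $T'$ at level $q$ is $R_q'=s_kR_qs_k$. The shape of $T'_k$ strictly dominates $\lambda^k$, so $R'_qDv_T=0$ by (1). Thus $R_qDs_kv_T=0$, and (F1) gives (7).

By (F1) and (7), $R_qs_kv_{T'}=(1-\rho^2)^{-1/2}R_qv_T$. Hence
$$\|R_qv_T\|^2=(1-\rho^2)\,\|R'_qv_{T'}\|^2.$$
Passing from $T$ to $T'$ removes exactly the factor $1-\rho^2$ from the product defining $\omega(R_q)$. If there is no up step below $q$, then $T_q$ is in row order and $R_qv_T=v_T$. Induction on the number of factors proves the claim for row layers, and transposition proves it for column layers. ∎

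**Lemma 10.**

(i) Let $p\le q$, and suppose there is no up step $k$ with $p<k<q$. Then $C_pR_qH_q\subseteq H_p$, where $C_0=1$.

(ii) Let $W$ be a word of alternating row and column layers whose levels weakly increase and then weakly decrease. Then $\langle v_T,Wv_T\rangle=\omega(W)$.

*Proof.* (i) By (1), every $v_U$ occurring in $u_q$ has $\operatorname{sh}U_j\trianglerighteq\lambda^j$ for all $j\le q$. Also by (1), $C_p$ kills it unless $\operatorname{sh}U_p=\lambda^p$. In that case $\lambda^p\subseteq\operatorname{sh}U_j\subseteq\lambda^q$ for $p\le j\le q$. The row indices of $p+1,\dots,q$ in $T$ weakly increase, so $\lambda^j$ dominates every shape of size $j$ between $\lambda^p$ and $\lambda^q$. Hence $\operatorname{sh}U_j=\lambda^j$ for these $j$, and $v_U\in H_p$.

(ii) Insert the basis $(v_U)$ between two adjacent layers, and let $p$ be the smaller of their levels. A contributing $v_U$ is killed by neither layer, so $U_p=T_p$ by (1). All layers on one side of the insertion have level at most $p$, so $v_U\in H_p$. Thus $U=T$. The matrix element therefore factorizes, and Lemma 9 evaluates the factors. ∎

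**Proof of (a).** Apply Lemma 10(i) and its transpose along a chain $Z$, from right to left. This gives $ZV_\lambda\subseteq\mathbb Cv_T$. So on $V_\lambda$ the word $ZZ'^\dagger$ is a multiple of $P_T$. It contains $R_nC_n$, so it vanishes on all other $V_\kappa$. Lemma 10(ii) gives the scalar.

Now let $n$ lie in the first row. If $Z=R_n$, then $T$ is a single row and the claim is clear. Otherwise $Z$ ends in $C_pR_n$, and $p+1,\dots,n$ all lie in the first row. If $C_pR_n$ is nonzero on $V_\kappa$, then (1) gives $\kappa\supseteq\lambda^p$ and $\kappa_1\ge\lambda_1=\lambda^p_1+n-p$. This forces $\kappa=\lambda$. So the same argument applies to $ZZ^\dagger$, after replacing $R_nR_n$ by $R_n$.

**Proof of (b).** Part (a) gives the upper bounds. Let $W$ be an ancestral word equal to a nonzero multiple of $P_T$. Of two adjacent layers of the same type, the one of higher level absorbs the other. So we may assume that the types alternate.

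*Step 1: $W$ contains a layer of level $n$. If it contains only one, and this is $R_n$, then $n$ lies in the first row.*

Let $U$ range over the standard tableaux with $n$ boxes and $U_{n-1}=T_{n-1}$. There are at least two of them. If $W\in\mathbb C\mathfrak S_{n-1}$, then $\langle v_U,Wv_U\rangle$ is independent of $U$, which is impossible.

Next suppose $W=W'R_nW''$ with $W',W''\in\mathbb C\mathfrak S_{n-1}$. Compress $R_n=R_{n-1}R_nR_{n-1}$ to the copy of $V_{\lambda^{n-1}}$ containing $v_U$. Since $R_{n-1}$ has rank one there, the compression is $\|R_nv_U\|^2R_{n-1}/\omega(R_{n-1})$. So $\langle v_U,Wv_U\rangle$ equals $\|R_nv_U\|^2$ times a constant independent of $U$. Taking $U=T$ shows that this constant is nonzero.

Assume $n$ is not in the first row. Append $n+1$ to the first row of $T$, obtaining $T^+$. Then $n$ is an up step of $T^+$. By Lemma 9 applied to $T^+$, its top row layer does not kill $v_{s_nT^+}$, and hence neither does $R_n$. So $U=(s_nT^+)_n$ differs from $T$ and has $Wv_U\neq0$, a contradiction.

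*Step 2: prefixes of $W$ yield chains.*

Call a layer of $W$ a *record* if its level exceeds all levels to its left. Let $R_q$ be a record, and let $p$ be the previous record level, or $0$ if there is none. Suppose $k$ is an up step with $p<k<q$. Then $W^\dagger$ ends in $R_qD$ with $D\in\mathbb C\mathfrak S_{k-1}$. By (7), $W^\dagger v_{s_kT}$ is a nonzero multiple of $W^\dagger v_T\ne0$. This is impossible. The transposed argument applies to column records.

List the records in order. Between two consecutive records of the same type, insert a layer of the opposite type, with the level of the first of the two. The result is a chain. Since $W$ alternates, this chain is no longer than the prefix of $W$ ending at its first layer of level $n$. That prefix therefore has length at least $m_R$ or $m_C$, according to the type of its last layer. Applying this to $W^\dagger$ gives the same bound for the suffix starting at the last layer of level $n$.

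*Step 3: counting.*

If $W$ has only one layer of level $n$, then either $n$ is in the first row and $W$ has length at least $2m_R-1$, or the transposed statement holds.

Otherwise, consider the first and last layers of level $n$. If their types differ, the length is at least $m_R+m_C$. If their types agree, another layer lies between them, and the length is at least $2\min(m_R,m_C)+1\ge m_R+m_C$. Since $2m_R-1$ and $2m_C-1$ are both at most $m_R+m_C$, part (b) follows.

**Proof of (c).** Start with the rows $(1,2)$ and $(3,4)$. Add the later entries cyclically to row 1, column 1, row 2 and column 2. Then $d=2$, and the steps $k\ge4$ are alternately up steps and left steps. By Steps 1 and 2, the record levels climb to $n$ with gaps of at most 5. Both layers of level $k$ have at least $\lfloor k/4\rfloor$ bars. So the records alone contain $\Omega(n^2)$ bars. ∎

## 7. Proof of Theorem 1(b)

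Put $m=\lceil\sqrt h\,\rceil$. Divide $\{1,\dots,n\}$ into intervals $(p,q]$, called blocks, as follows. Each entry of the first row or first column is a singleton block. So is each $k$ for which $T_k$ has fewer than 512 rows and fewer than 512 columns; there are fewer than $512^2$ such $k$. Cut the remaining runs into as few blocks of length at most $m$ as possible. There are $O(h+n/m)$ blocks in total.

For each block $(p,q]$ with $p\ge1$, we map $u_q$ to a nonzero multiple of $u_p$.

Suppose first that there is no up step $k$ with $p<k<q$; this covers all singleton blocks. By Lemma 10(i), $R_pC_pu_q$ is a multiple of $u_p$. It is nonzero, because $R_qv_T\in\mathbb Cu_q$ and $\langle v_T,R_pC_pR_qv_T\rangle\ne0$ by Lemma 10(ii).

In general, repeatedly swap $k$ and $k+1$ at up steps with $p<k<q$. After at most $\binom{q-p}2$ swaps we reach a standard tableau $T^*=\pi T$ with no such step. Mark its spaces and vectors with a star. We have $T^*_p=T_p$, $H_q^*=H_q$ and $\pi u_q\propto u_q^*$. By the previous paragraph, $R_pC_p\pi u_q$ is a nonzero multiple of $u_p^*$.

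Undo the swaps with the usual intertwiners. If $s_kU$ is standard and $\delta=\operatorname{ct}_U(k+1)-\operatorname{ct}_U(k)$, then by (F1) the operator $\delta s_k-1$ maps $v_U$ to a nonzero multiple of $v_{s_kU}$. The resulting product $\Phi$ commutes with $\mathfrak S_p$ and maps $H_p^*$ isomorphically onto $H_p$. Therefore
$$\Phi R_pC_p\pi u_q=R_p\Phi C_p\pi u_q\tag{8}$$
is a nonzero multiple of $u_p$.

It remains to replace $\Phi$ by a diagram. For a block that is not a singleton, $T_p$ and $T_q$ have the same first row and the same first column. The longer of the two has length $a\ge512$, and every $\delta$ that occurs satisfies $|\delta|\le2a$.

If the longer one is the row $X$, use the left side of (8). Each factor of $\Phi$ then acts on an $S_X$-fixed vector of $H_q\cong V_{\lambda^q}$, and $\lambda^q_1=a$. So Lemma 6 replaces each factor by a diagram of size 37. If the longer one is the column, use the right side of (8) and the transpose of Lemma 6.

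Each block thus costs at most $h+1+37\binom{q-p}{2}$ bars. Composing the blocks maps $u_n$ to a nonzero multiple of $u_1\propto v_T$, using
$$O\big(h(h+n/m)+nm\big)=O(n\sqrt h+h^2)$$
bars. The reduction in Section 2 completes the proof. ∎

**What remains open.** Theorems 1 and 2 determine the worst-case order of growth when $d$ is bounded, and in particular for every fixed $SU(N)$. When $d$ grows, a gap remains between the linear lower bound and the upper bounds of Theorem 1.
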